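\documentclass[11pt]{amsart}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Prop}[Lm]{Proposition}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\om{\omega}
\def\pt{\partial}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\title{A two-time proof of the Nekhoroshev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Nekhoroshev theorem for convex Hamiltonians, with the explicit stability radius and stability time of Xue. The proof uses no change of variables and no truncated expansion. One fixed point attaches a loop to each point near a periodic orbit. The action of this loop is almost conserved because a bounded periodic holomorphic function on a wide strip is almost constant.
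\end{abstract}
\maketitle

\section{Introduction}
In \cite{X}, Xue obtained explicit stability constants in the Nekhoroshev theorem from the continuous averaging of Treschev \cite{Tr}. Most of that proof is spent on a normal form, which requires an infinite system of majorant equations and a count of lattice points. Here we reach the same constants without a normal form.

The system under study is
\begin{equation}\label{eq:main}
H(I,\theta,x,y)=H_0(I)+\eps H_1(I,\theta,x,y)
\end{equation}
on $\mathcal D=\mathcal G\times(\R/2\pi\Z)^n\times\mathcal W$, where $\mathcal G\subset\R^n$ and $\mathcal W\subset\R^{2m}$ are domains, $n\geq2$ and $m\geq0$. Write $\mathcal G+\sigma$ and $\mathcal W+\sigma$ for their complex Euclidean $\sigma$-neighborhoods. The functions $H_0,H_1$ are real for real arguments and holomorphic for $I\in\mathcal G+\sigma$, $|\Im\theta|_\infty<\rho$, $(x,y)\in\mathcal W+\sigma$.

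Nekhoroshev \cite{Ne} showed that for steep $H_0$ the actions move by $O(\eps^b)$ during a time of order $\exp(C\eps^{-a})$. For convex $H_0$ one can take $a=b=1/2n$ \cite{LN,Po}. The shortest proofs known to us follow Lochak \cite{L}. They approximate the frequency by a periodic one, construct an almost conserved quantity near the periodic orbit, and conclude by convexity. The work lies in the middle step. In \cite{LN} it is done by Neishtadt's iteration \cite{Nei} of canonical transformations on shrinking domains. Gelfreich and Vieiro \cite{GV}, who treat maps, avoid these transformations. They build an interpolating vector field of optimally chosen order, compare its flow with the map, and then correct it to a Hamiltonian field.

We keep Lochak's outline and replace the middle step. We solve the equation of the method of two time scales exactly, for complex slow time, and take the action of the resulting loop. The exponential estimate then comes from the decay of the Fourier coefficients of one scalar function.

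Several ingredients are borrowed. The action of a loop as an adiabatic invariant goes back to Kruskal \cite{Kr}; see also Burby \cite{Bu} and the modulated Fourier expansions of \cite[Chapter XIII]{HLW}. Those loops are formal or truncated series. Treating positive and negative harmonics with opposite imaginary times is the idea behind \cite{Tr}, and the two lemmas of Section~\ref{s:two} adapt familiar tools from the splitting of separatrices (see \cite{BFGS}). A different complex analytic approach to averaging is given in \cite{RS}. To select the periodic frequency we use the observation of Bounemoura and Marco \cite{BM} that a drifting orbit must cross a resonance. We have not found the argument of Section~\ref{s:proof} in the literature. Beyond elementary analysis, the only result we quote is Dirichlet's approximation theorem.

The constants in the theorem are defined as follows.
\begin{Def}
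We write $|\cdot|_p$ for the $l_p$ norm of a vector. For $f=\sum_kf^k(I,x,y)e^{i\langle k,\theta\rangle}$ put
\[\|f\|_\rho=\sup_{(\mathcal G+\sigma)\times(\mathcal W+\sigma)}\ \sum_{k\in\Z^n}|f^k|e^{|k|_1\rho}.\]
The number $\mu>0$ bounds this norm for $H_1$ and for each of its first partial derivatives. We set $\Omega=\sup_{\mathcal G}|\nabla H_0|_\infty$ and assume it is finite.
\end{Def}
\begin{Def}\label{def:convex}
The convexity constants $M_\pm>0$ satisfy
\begin{align*}
|\langle\nabla^2H_0(I)v,v\rangle|&\geq M_-|v|_2^2&&(I\in\mathcal G,\ v\in\R^n),\\
|\nabla^2H_0(I)v|_2&\leq M_+|v|_2&&(I\in\mathcal G+\sigma,\ v\in\C^n).
\end{align*}
\end{Def}
An \emph{orbit} is a real solution that starts in $\mathcal D$, followed for as long as $(x,y)\in\mathcal W+4\sigma/5$. We first give the result in its asymptotic form.

\begin{Thm}\label{Thm:simple}
Let $\rho=\rho_1+2\rho_2+\rho_3$ with $\rho_i>0$ and $\rho_2\leq9/4$, and suppose $6\mu/\rho_2^n\leq M_+^2\Omega^2/M_-^3$. If $\eps$ is small enough, every orbit of \eqref{eq:main} satisfies
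\begin{equation}\label{eq:radius}
|I(t)-I(0)|_2\leq\frac{8\sqrt{n-1}\,M_+}{M_-^2}\,\eps^{1/2n}\,\Omega
\end{equation}
for
\begin{equation}\label{eq:time}
|t|\leq\frac1\Omega\exp\left(\Big(\frac{M_-}{M_+}\Big)^2\frac{\rho_1}{8\sqrt{n-1}\,\eps^{1/2n}}\right).
\end{equation}
If $\rho_2\leq1$, one may replace $\rho_1$ by $\rho$ in \eqref{eq:time}.
\end{Thm}

Section~\ref{s:complete} makes the threshold on $\eps$ explicit and compares the hypotheses with those of \cite{X}, including the bound on $\rho_2$. Section~\ref{s:inv} states the adiabatic invariant theorem. Section~\ref{s:two} introduces the two-time equation, and Section~\ref{s:proof} uses it to prove that theorem. Local and global stability follow in Sections~\ref{s:local} and~\ref{s:global}. The appendix contains an example and is not used in the proofs.

\section{The complete statement and comparison of hypotheses}\label{s:complete}
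\begin{Thm}\label{Thm:global}
Let $\rho=\rho_1+2\rho_2+\rho_3$ with $\rho_i>0$, and write $\eta=\eps^{1/2n}$. The conclusions of Theorem~\ref{Thm:simple} hold under the following restrictions.
\begin{enumerate}
\item[(i)] $\dfrac{6\mu}{\rho_2^n}\leq\dfrac{M_+^2}{M_-^3}\Omega^2$ \ and \ $\eta\leq\dfrac{M_-^2}{8\sqrt{n-1}\,M_+}\cdot\dfrac{\sigma}{5(\sqrt n+2\sqrt m)\Omega}$.
\item[(ii)] Either $\rho_2\leq1$ and $\eta\leq\dfrac{M_-}{M_+}$, or $1<\rho_2\leq\dfrac94$ and $\eta\leq\dfrac{M_-^2}{80\sqrt{n-1}\,M_+^2}$.
\item[(iii)] If $m\geq1$, then $\rho\leq\max\{320,\,20/\eta\}$.
\end{enumerate}
\end{Thm}
This contains Theorem~\ref{Thm:simple}. The radius and the time are those of \cite[Theorems 1.1 and 2.1]{X}, and (i) consists of two of the inequalities assumed there. The other six are not needed, among them the one that limits $\rho_1/\rho_3$. The statements in \cite{X} name the complex domain for the orbits, but the convexity argument there concerns real orbits, and the normal form is obtained on $\mathcal W+4\sigma/5$. This is our setting.

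Conditions (ii) and (iii) are not printed in \cite{X}, so we explain what they exclude.

Some restriction of this kind is necessary: Appendix~\ref{s:example} shows that \cite[Theorem 2.1]{X} is false as printed when $\rho_2$ is large. The proof there bounds $\sum_{|k|_1\leq K}e^{-\rho_2|k|_1}$ by $\rho_2^{-n}$, which presupposes $\rho_2\leq1$. The resulting bound $5\mu/\rho_2^n$ for the resonant part fails for constant $H_1$ as soon as $\rho_2^n>5$. Since $5^{1/n}<9/4$, we cover every $\rho_2$ for which that normal form estimate can hold. We do not decide whether the asymptotic statement remains true for $\rho_2>9/4$.

If $\eta>M_-/M_+$, the radius \eqref{eq:radius} exceeds $2\sqrt n\,\Omega/M_-$, which bounds the diameter of a convex $\mathcal G$. The estimate then says nothing about motion in $\mathcal D$. The two remaining thresholds are additional smallness conditions on $\eps$, and they arise only if $\rho_2>1$ or $\rho>320$.

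\section{Adiabatic invariant}\label{s:inv}
Write $z=(I,\theta,x,y)$, with $\theta$ lifted to $\C^n$. The Hamiltonian vector field of $F$ is $X_F=(-F_\theta,F_I,-F_y,F_x)$. Thus $dF\,a=[a,X_F]$, where
\[[a,b]=\langle a_I,b_\theta\rangle-\langle a_\theta,b_I\rangle+\langle a_x,b_y\rangle-\langle a_y,b_x\rangle\]
and $\langle\cdot,\cdot\rangle$ is bilinear.
\begin{Def}
A vector $\om^*\in\R^n$ has period $T>0$ if $T\om^*\in2\pi\Z^n$. The period need not be minimal. We put
\[G(I)=H_0(I)-\langle\om^*,I\rangle,\qquad P=G+\eps H_1,\qquad X^*=(0,\om^*,0,0),\]
so that $X_H=X^*+X_P$.
\end{Def}
The next theorem takes the place of the normal form.
\begin{Thm}\label{Thm:inv}
Let $\om^*$ have period $T$, and let $V>0$ satisfy
\begin{equation}\label{eq:V}
12M_+\eps\mu\leq V^2,\quad 20V\leq M_+\sigma,\quad 6VT\leq\rho,\quad 10\sqrt{2m}\,\eps\mu\rho\leq\sigma V.
\end{equation}
Let $\Gamma$ be the set of real $z$ with $I\in\mathcal G+4\sigma/5$, $(x,y)\in\mathcal W+4\sigma/5$ and $|\nabla G(I)|_2<5V/6$. There is a smooth function $A:\Gamma\to\C$ such that
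\[|A-G|\leq\frac74\,\eps\mu,\qquad |dA\,X_H|\leq10^4\,\frac{\eps\mu}{\rho}\,(|\om^*|_\infty+V)\exp\Big(-\frac{\pi\rho}{VT}\Big).\]
\end{Thm}

\section{A brief introduction to the two-time equation}\label{s:two}
Let $s$ be a slow time and $\phi$ a fast time of period $T$. The two-time equation is
\begin{equation}\label{eq:two}
Du=X_H(u),\qquad D=\pt_s+\pt_\phi.
\end{equation}
It says that each curve $t\mapsto u(s+t,\phi+t)$ solves Hamilton's equations. We keep $\phi$ real and let $s$ range over the square
\[\Diamond=\{s\in\C:\ |\Re s|+|\Im s|<\tau\}.\]
Only the slow motion is continued to complex time, so $\tau$ can be much larger than $T$.

We need two facts about the operator $D$. In this section all functions are continuous on $\Diamond\times\R/T\Z$ and holomorphic in $s$. We put $\nu=2\pi/T$, write $f_j(s)$ for the coefficient of $e^{ij\nu\phi}$ in $f$, and denote the mean $f_0$ by $\langle f\rangle$.

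\subsection{The homogeneous equation}
\begin{Lm}\label{Lm:hom}
Let $g$ be a smooth scalar function with $Dg=0$ and $g(0,0)=0$. If $|g(\pm ib,\cdot)|\leq K$ for some $0<b<\tau$, then $|\langle g\rangle|\leq2K/(e^{\nu b}-1)$.
\end{Lm}
\begin{proof}
The equation gives $g_j(s)=g_j(0)e^{-ij\nu s}$. Taking $s=\pm ib$ yields $|g_j(0)|\leq Ke^{-|j|\nu b}$. Since $g(0,0)=0$, we have $g_0=-\sum_{j\neq0}g_j(0)$.
\end{proof}

\subsection{The nonhomogeneous equation}
For bounded $f$ define, integrating along segments,
\[\tilde Sf=\sum_{j\neq0}e^{ij\nu\phi}\int_{i\tau\operatorname{sgn}j}^{s}e^{ij\nu(r-s)}f_j(r)\,dr,\qquad
Sf=\int_0^sf_0(r)\,dr+\tilde Sf-(\tilde Sf)(0,0).\]
\begin{Lm}\label{Lm:lin}
Let $f$ take values in a finite-dimensional complex normed space, with $\|f\|\leq1$ everywhere. Then the series converges uniformly, $D(Sf)=f$, $(Sf)(0,0)=0$, and
\[\|\tilde Sf\|\leq\frac T{\sqrt2},\qquad\|Sf\|\leq|s|+\sqrt2\,T,\qquad\|\pt_s\tilde Sf(ib,\phi)\|\leq\frac T{\tau-|b|}\quad(-\tau<b<\tau).\]
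\end{Lm}
\begin{proof}
By applying linear functionals we may assume that $f$ is scalar. Parametrize the segment from $s$ to $i\tau$ by $a=\Im(r-s)\geq0$. Then $|dr|\leq\sqrt2\,da$. The Cauchy--Schwarz and Bessel inequalities give $\sum_{j>0}e^{-j\nu a}|f_j(r)|\leq(e^{2\nu a}-1)^{-1/2}$. So the terms with $j>0$ contribute at most
\[\sqrt2\int_0^\infty\frac{da}{\sqrt{e^{2\nu a}-1}}=\frac{\sqrt2\,\pi}{2\nu}=\frac T{2\sqrt2}.\]
For the tail $j>p$ the integrand gains a factor $e^{-p\nu a}$, so the convergence is uniform. The terms with $j<0$ are symmetric. This proves the first two bounds. The third is Cauchy's estimate on the disc of radius $(\tau-|b|)/\sqrt2$ about $ib$.

Finally, the continuous function $f-\pt_sSf$ has Fourier coefficients $ij\nu(Sf)_j$. Hence $\pt_\phi Sf$ exists and equals it.
\end{proof}
By uniform convergence, $S$ preserves holomorphic dependence on parameters.

\section{Two-time proof of Theorem~\ref{Thm:inv}}\label{s:proof}
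We choose a norm in which $X_P$ has size one, solve \eqref{eq:two}, and differentiate the action of the loop $u(0,\cdot)$.

\subsection{The norm}
Put $\tau=\rho/(2V)\geq3T$ and
\[\|a\|=\max\Big\{\frac{|a_I|_1}{F_1},\ \frac{|a_\theta|_\infty}{V},\ \frac{|(a_x,a_y)|_2}{F_2}\Big\},\quad F_1=\frac{3\eps\mu}{2\rho},\quad F_2=\eps\mu\min\Big\{\sqrt{2m},\frac{10}\sigma\Big\}.\]
The last entry is omitted if $m=0$. We have $\tau VF_1=\frac34\eps\mu$. By \eqref{eq:V}, $\tau F_2\leq\sigma/20$, and so $\tau F_2^2\leq\frac12\eps\mu$. Therefore
\begin{equation}\label{eq:form}
|[a,b]|\leq(2VF_1+F_2^2)\|a\|\|b\|\leq\frac{2\eps\mu}{\tau}\|a\|\|b\|.
\end{equation}

Let $\mathcal U$ be the complex $3\tau/2$-neighborhood of $\Gamma$ in this norm. A displacement of norm less than $3\tau/2$ changes each angle by less than $3\rho/4$, changes $(x,y)$ by less than $\sigma/10$, and changes $I$ by less than $9\eps\mu/(8V)<V/(10M_+)<\sigma/10$. The definition of $\mu$ and Cauchy's estimate on balls of radius $\sigma/10$ thus give, on $\mathcal U$,
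\begin{gather*}
\eps|\pt_\theta H_1|_1\leq\eps\mu\sup_{r\geq0}re^{-r\rho/4}\leq F_1,\qquad\eps|\pt_{(x,y)}H_1|_2\leq F_2,\\
|\nabla G|_2+\eps|\pt_IH_1|_2\leq\frac{5V}6+\frac V{10}+\frac{10\eps\mu}\sigma\leq\Big(\frac56+\frac1{10}+\frac1{24}\Big)V<V.
\end{gather*}
Hence $\|X_P\|\leq1$ on $\mathcal U$.

\subsection{The solution of the two-time equation}
\begin{Lm}\label{Lm:fix}
For complex $z$ at distance less than $\tau/40$ from $\Gamma$, there is a function $w(z;s,\phi)$, holomorphic in $(z,s)$ and $T$-periodic in $\phi$, such that
\[w=S\big(X_P(u)\big),\qquad u=z+\phi X^*+w\in\mathcal U,\qquad\|w\|\leq\tfrac{59}{40}\tau.\]
The function $u$ is smooth, solves \eqref{eq:two}, and satisfies $u(z;0,0)=z$.
\end{Lm}
\begin{proof}
This is a case of the Earle--Hamilton principle \cite{EH}, which we prove directly. Since $\tau+\sqrt2\,T<\frac{59}{40}\tau$, there is $\Lambda>1$ with $\Lambda(\tau+\sqrt2\,T)<\frac{59}{40}\tau$. For complex $\lambda$ with $|\lambda|<\Lambda$ set
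\[w^0=0,\qquad f^p=X_P(z+\phi X^*+w^p),\qquad w^{p+1}=\lambda Sf^p.\]
The set $\Gamma$ is invariant under real translations of $\theta$. By Lemma~\ref{Lm:lin} and induction, $\|w^p\|<\frac{59}{40}\tau$, every argument of $X_P$ lies in $\mathcal U$, and all these functions are holomorphic in $(\lambda,z,s)$ and $T$-periodic in $\phi$.

We claim that $\|w^{p}-w^{p-1}\|\leq3\tau|\lambda/\Lambda|^{p}$. This is clear for $p=1$. If it holds for $p$, then $f^p-f^{p-1}$ vanishes to order $p$ at $\lambda=0$. The Schwarz lemma bounds it by $2|\lambda/\Lambda|^p$, and applying $\lambda S$ gives the claim for $p+1$. So at $\lambda=1$ both sequences converge uniformly, and we take $w=\lim w^p$. Lemma~\ref{Lm:lin} gives $Du=X^*+X_P(u)$ and $u(z;0,0)=z$. Smoothness follows from Cauchy's formula in $(z,s)$ and the identity $\pt_\phi u=X_H(u)-\pt_su$.
\end{proof}

\subsection{The action of the loop}
Define
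\[A(z)=\Big\langle P(u)-\tfrac12[w,\pt_\phi w]\Big\rangle\Big|_{s=0}.\]
\begin{proof}[Proof of Theorem~\ref{Thm:inv}]
Fix $z\in\Gamma$ and put $\tilde w=\tilde S(X_P(u))$.

\emph{The value of $A$.} At $s=0$ we have $\|w\|\leq\sqrt2\,T$, so
\[|P(u)-G(I)|\leq\eps\mu+\sqrt2\,TVF_1\leq1.36\,\eps\mu.\]
Since $w-\tilde w$ is independent of $\phi$ and $\tilde w$ has mean zero, $\langle[w,\pt_\phi w]\rangle=\langle[\tilde w,X_P(u)-\pt_s\tilde w]\rangle$. By \eqref{eq:form} and Lemma~\ref{Lm:lin}, its modulus at $s=0$ is at most
\[\frac{2\eps\mu}\tau\cdot\frac T{\sqrt2}\Big(1+\frac T\tau\Big)\leq0.64\,\eps\mu.\]
Hence $|A-G|\leq\frac74\eps\mu$.

\emph{The derivative of $A$.} Let a prime denote the derivative with respect to $z$ in the direction $X_H(z)$, so that $u'=X_H(z)+w'$. Integration by parts in $\phi$ gives, at $s=0$,
\[A'=\big\langle[u',X_P(u)]-[w',\pt_\phi w]\big\rangle=\big\langle[u',X_P(u)-\pt_\phi w]\big\rangle=\big\langle[u',\pt_su]\big\rangle.\]
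By \eqref{eq:two}, the function $[X_H(u),\pt_su]=[\pt_\phi u,X_H(u)]=\pt_\phi(H(u))$ has mean zero. Thus
\[A'=\langle g\rangle,\qquad g=[\,u'-X_H(u),\ \pt_su\,].\]
Differentiating $u(z;0,0)=z$ shows that $g(0,0)=0$. Moreover $Dg=0$. Indeed, each of $u'$, $X_H(u)$ and $\pt_su$ solves the linearized equation $D\xi=dX_H(u)\xi$, and any two solutions satisfy
\[D[\xi_1,\xi_2]=d^2H(\xi_1,\xi_2)-d^2H(\xi_2,\xi_1)=0.\]

It remains to bound $g$. Put $N=1+|\om^*|_\infty/V\geq\|X_H(z)\|$. Cauchy's estimate in $z$ gives $\|w'\|\leq59N$, so
\[\|u'-X_H(u)\|=\|w'+X_P(z)-X_P(u)\|\leq61N.\]
At $s=\pm i(\tau-1/\nu)$, Lemma~\ref{Lm:lin} gives $\|\pt_su\|\leq1+2\pi$. Now \eqref{eq:form} and Lemma~\ref{Lm:hom} yield
\[|A'|\leq\frac{2\eps\mu}\tau\cdot\frac{122(1+2\pi)N}{e^{\nu\tau-1}-1}\leq5000\,\frac{\eps\mu N}{\tau}\,e^{-\nu\tau},\]
because $\nu\tau\geq6\pi$. Substituting $\tau=\rho/(2V)$ completes the proof.
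\end{proof}

\section{Local stability: orbits near a periodic frequency}\label{s:local}
Convexity turns the control of $G$ into control of $\nabla G=\nabla H_0-\om^*$.
\begin{Thm}\label{Thm:local}
Assume \eqref{eq:V}. Let $B\subset\mathcal G+4\sigma/5$ be a real ball on which $\nabla^2H_0\geq M>0$. Consider an orbit on a time interval $J$ of length at most
\[\frac{\rho}{2\cdot10^4(|\om^*|_\infty+V)}\exp\Big(\frac{\pi\rho}{VT}\Big),\]
during which $I(t)$ stays in $B$ at distance at least $V/M_+$ from its boundary. Suppose that for some $t_0\in J$ the number $\delta=|\nabla G(I(t_0))|_2$ satisfies
\begin{equation}\label{eq:start}
\frac{M_+}{M}\delta^2+8M_+\eps\mu\leq\frac23V^2.
\end{equation}
Then $|\nabla G(I(t))|_2<5V/6$ for all $t\in J$.
\end{Thm}
\begin{proof}
The inequality holds at $t_0$, since $M\leq M_+$ and $2/3<(5/6)^2$. Suppose it fails, and let $t$ be a nearest time at which equality holds. Between $t_0$ and $t$ the orbit lies in $\Gamma$ and $A$ changes by at most $\eps\mu/2$. Hence $G(I(t))\leq G(I(t_0))+4\eps\mu$.

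The point $\hat I=I(t)-\nabla G(I(t))/M_+$ lies in $B$. Taylor's formula at $I(t_0)$ and at $I(t)$ gives
\[G(I(t_0))-\frac{\delta^2}{2M}\leq G(\hat I)\leq G(I(t))-\frac{|\nabla G(I(t))|_2^2}{2M_+}.\]
By \eqref{eq:start}, $|\nabla G(I(t))|_2^2\leq\frac23V^2$, a contradiction.
\end{proof}

\section{Global stability: arbitrary orbits}\label{s:global}
Fix an orbit. By Definition~\ref{def:convex}, $\nabla^2H_0(I(0))$ is definite. Replacing $H$ by $\pm H/M_-$ and rescaling time changes neither the hypotheses nor the conclusion of Theorem~\ref{Thm:global}. So we assume that this Hessian is positive, and we write
\[M_-=1,\qquad M_+=\kappa\geq1,\qquad c=\sqrt{n-1}.\]

\begin{Prop}\label{Prop}
Let $R,h>0$ and $\ell=c\kappa^2h$ satisfy
\begin{equation}\label{eq:Rh}
7\kappa R\leq\sigma,\quad\ell\leq\min\Big\{\frac18,\frac\rho{24\pi}\Big\},\quad\eps\mu\leq\frac{\kappa^2R^2h^{2n-2}}{300c^2},\quad\sqrt m\,\rho Rh^{n-1}\leq4\sigma.
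\end{equation}
Then $|I(t)-I(0)|_2<R$ for $|t|\leq\dfrac{\rho\,e^{\rho/(4\ell)}}{2\cdot10^4(\Omega+2\kappa R)}$.
\end{Prop}
\begin{proof}
Suppose that the distance $R$ is first reached at a time $t_1$ in this range. Let $J$ be the closed interval between $0$ and $t_1$, and put $\om(t)=\nabla H_0(I(t))$. Let $B$ be the real ball about $I(0)$ of radius $21R/20\leq0.15\,\sigma/\kappa$. By Cauchy's estimate, the Hessian on $B$ differs from its value at the center by at most $0.15/0.85$ in norm. So $\nabla^2H_0\geq M:=0.82$ on $B$.

\emph{Step 1: the orbit crosses a resonance} (compare \cite{BM}). Let $b$ be the minimum of $|\om|_\infty$ on $J$, attained at $t_*$. For one endpoint $t'$ of $J$ we have $I(t')-I(t_*)=av$ with $a\geq R/2$ and $|v|_2=1$. By conservation of energy, $H_0$ varies along $J$ by at most $2\eps\mu\leq R^2/9600$. Taylor's formula at $I(t_*)$ and at $I(t')$ therefore gives
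\[\min\{-\langle\om(t_*),v\rangle,\ \langle\om(t'),v\rangle\}\geq\frac{Ma}2-\frac{2\eps\mu}a\geq\frac R5.\]
Hence $b\geq R/(5\sqrt n)$, and the direction $\alpha=\om/|\om|_\infty$ satisfies $|\alpha(t')-\alpha(t_*)|_2\geq R/(5b)$. Let $q=\lceil5cb/R\rceil$. Since $5cb/R\geq c/\sqrt n>1/2$, we have
\begin{equation}\label{eq:q}
q\leq10cb/R,\qquad|q\alpha(t')-q\alpha(t_*)|_2\geq c.
\end{equation}

At every time some coordinate of $q\alpha$ equals $\pm q$. Suppose that no second coordinate is ever an integer. By continuity, one fixed coordinate is then constant, and each of the other $n-1$ stays in an open interval of length one. This contradicts \eqref{eq:q}. So at some $t_0\in J$ the vector $\lambda\om(t_0)$ has two integer coordinates, where $\lambda=q/|\om(t_0)|_\infty\leq10c/R$. Multiplying $\lambda$ by a power of $2$, we arrange that $5c/R\leq\lambda\leq10c/R$.

\emph{Step 2: the periodic frequency.} Dirichlet's theorem \cite[Chapter I]{Ca} states that for $\beta\in\R^d$ and $0<h<1$ there is an integer $1\leq k\leq h^{-d}$ such that every coordinate of $k\beta$ is within $h$ of an integer. Apply it to the other $n-2$ coordinates of $\lambda\om(t_0)$, taking $k=1$ if $n=2$. We obtain a vector $\om^*$ of period $T=2\pi k\lambda$ with
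\[\delta=|\om(t_0)-\om^*|_2\leq\frac{2\pi\sqrt{n-2}\,h}T,\qquad\frac{10\pi c}R\leq T\leq\frac{20\pi c}{Rh^{n-2}}.\]

\emph{Step 3: the orbit is trapped.} Put $V=4\pi\ell/T$. Then $\kappa^2Rh^{n-1}/5\leq V\leq R/20$, and
\[12\kappa\eps\mu\leq\frac{V^2}{n-1},\qquad\frac{\eps\mu}V\leq\frac{Rh^{n-1}}{60},\qquad\kappa\delta^2\leq\frac{n-2}{n-1}\cdot\frac{V^2}4.\]
Together with \eqref{eq:Rh}, these inequalities give \eqref{eq:V} and \eqref{eq:start}. Also $|\om^*|_\infty+V\leq\Omega+2\kappa R$ and $\pi\rho/(VT)=\rho/(4\ell)$. So Theorem~\ref{Thm:local} applies on $J$, and
\[0.82R\leq|\om(t_1)-\om(0)|_2\leq2V\leq R/10,\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:global}]
Take $R=8c\eta\Omega$, so that the radius in \eqref{eq:radius} is $\kappa R$. Restriction (i) reads
\[6\mu\leq\rho_2^n\kappa^2\Omega^2,\qquad5(\sqrt n+2\sqrt m)\kappa R\leq\sigma.\]
This gives the first inequality of \eqref{eq:Rh}. Choose $h=\eta$ if $\rho_2\leq1$, and $h=2\eta$ otherwise. In both cases $\rho_2^n\leq1.28\,(h/\eta)^{2n-2}$, which gives the third inequality. If $\ell\leq1/8$, the fourth follows as well, because $10\sqrt m\,R\leq\sigma$ and, for $m\geq1$, (iii) gives $\rho h\leq40$. We then also have $\kappa R\leq\Omega$. Thus, once the second inequality of \eqref{eq:Rh} is checked, Proposition~\ref{Prop} gives \eqref{eq:radius} for
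\begin{equation}\label{eq:long}
|t|\leq\frac{\rho\,e^{\rho/(4\ell)}}{6\cdot10^4\,\Omega}.
\end{equation}

\emph{The case $\rho_2\leq1$.} Put $E=\rho/(8\ell)$. We must treat $|t|\leq e^E/\Omega$. Suppose the orbit reaches the distance $\kappa R$ within this time. The function $\pt_\theta H_1$ has no zero harmonic, so $|\dot I|_2\leq\sqrt n\,\eps\mu e^{-\rho}$. It follows that
\[e^{E-\rho}\geq\frac{\kappa R\,\Omega}{\sqrt n\,\eps\mu}\geq\frac{48c}{\sqrt n\,\kappa\eta^{2n-1}}\geq\frac{33}{\min\{1,\ell^3\}},\]
where we used $\eta\leq1/\kappa$. Hence $E>\rho$, that is, $\ell<1/8$. Then $e^E\geq33\cdot8^3$, so $E>3\pi$, that is, $\ell<\rho/(24\pi)$. Finally $\rho e^E\geq8\ell E\cdot33/\ell^3>6\cdot10^4$, so the time \eqref{eq:long} exceeds $e^E/\Omega$. By Proposition~\ref{Prop} the orbit has moved by less than $R$, a contradiction.

\emph{The case $1<\rho_2\leq9/4$.} By (ii), $\ell\leq1/40$. Since $\rho>\rho_1+2$, we get $24\pi\ell<\rho$ and $\rho/(4\ell)\geq\rho_1/(8c\kappa^2\eta)+20$. So the time \eqref{eq:long} exceeds \eqref{eq:time}.
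\end{proof}

\appendix
\section{An example with large $\rho_2$}\label{s:example}
Let $n=2$, $m=0$, $\mathcal G=(-1,1)^2$, $\sigma=1$, $\eta=10^{-5}$, $\eps=\eta^4$ and $M=32\eta$. Put
\[\rho_1=\rho_3=\frac1{500\eta^2},\quad\rho_2=\frac6{\eta^2},\quad H_0=\frac M2\langle I,I\rangle,\quad\eps H_1=-H_0+Me^{-\rho}\cos\theta_1.\]
Then $M_\pm=\Omega=M$ and $\nabla^3H_0=0$, and we may take $\mu=5M/\eps$. The restrictions of \cite[Theorem 2.1]{X} reduce to
\begin{gather*}
6\mu\leq M\rho_2^2,\qquad\eta\leq\min\Big\{\frac{M(\rho_2+\rho_3)^2}{10\mu},\ \frac1{40\sqrt2},\ \frac M{32},\ \frac{5M\rho_1}{16}\Big\},\\
\frac{3e\rho_1M^2}{128}<\frac4{25},\qquad\frac{1+\ln(16\rho_1)}{\rho_1}\leq1,
\end{gather*}
and all of them hold. That theorem would confine $I$ within $8\eta$ of $I(0)$ up to the time $M^{-1}\exp(25\eta^{-2})$. But $H=Me^{-\rho}\cos\theta_1$. The orbit starting at $I=0$, $\theta_1=\pi/2$ reaches $I_1=1/2$ at the time $e^\rho/(2M)<M^{-1}\exp(13\eta^{-2})$.

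\end{document}
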